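# Brauer-Thrall type theorems for derived categories of Artin algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** The second derived Brauer-Thrall type theorem of Zhang and Han, and their description of derived discreteness by cohomological length, are extended from algebraically closed fields to all Artin algebras. A connected Artin algebra has finite global cohomological length if and only if it has no generic complex, if and only if its bounded derived category has a generator whose graded endomorphism ring is hereditary of Dynkin type or of cyclic type with nonzero total degree. Over an infinite residue field these are exactly the derived discrete algebras, and every other algebra is strongly derived unbounded already on perfect complexes of one fixed width. The second Brauer-Thrall conjecture for modules is not used.

## 1 Introduction

In this paper $R$ is a commutative artinian local ring with maximal ideal $\mathfrak m$ and residue field $k$, and $\ell$ denotes length over $R$. Modules are right modules. The field $k$ may be finite or imperfect.

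The second Brauer-Thrall conjecture predicts that a representation-infinite algebra over an infinite field has, for infinitely many $d$, infinitely many indecomposable modules of dimension $d$. It holds over perfect fields [Bau85, Rin80, BPS25], and as far as we know it is open in general.

Zhang and Han [ZH16] found its analogue for the bounded derived category $D^b(A)$. For a complex $X$, let $\operatorname{hl}(X)=\max_i\ell H^i(X)$. The *cohomological range* $\operatorname{hr}(X)$ is $\operatorname{hl}(X)$ times the number of integers in the smallest interval supporting $H^*(X)$. Let $\operatorname{gl.hl}A$ be the supremum of $\operatorname{hl}$ on indecomposable objects. The algebra $A$ is *derived discrete* [Vo01] if only finitely many objects have given lengths $(\ell H^i)_i$. It is *strongly derived unbounded* if, for infinitely many $r$, there are infinitely many indecomposables of range $r$ up to shift and isomorphism. Over an algebraically closed field, Zhang and Han proved that exactly one of these properties holds, and that the first is equivalent to $\operatorname{gl.hl}A<\infty$. They used the module conjecture, covering theory and Vossieck's classification.

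Zhang extended the first theorem of [ZH16], on derived bounded algebras, to Artin algebras [Zh16b]. Over algebraically closed fields he also obtained a dichotomy for complexes of fixed width [Zh16a]. Li and Zhang [LZ20] carried the latter to fields having an algebraically closed finite separable extension, and left other infinite fields open. They noted that the derived discrete algebras over a general field had not been classified. Classifications are known over $\mathbb R$ [Li20] and for graded algebras over algebraically closed fields [FX26]. Bautista related derived discreteness to the absence of generic complexes; see [Bau, Han14].

We remove all restrictions on the base. Write $\operatorname{End}^*(G)=\bigoplus_n\operatorname{Hom}(G,G[n])$, and let $\mathcal W_m$ be the homotopy category of complexes of finitely generated projective modules in degrees $-m,\dots,0$. A *generic complex* is an indecomposable minimal bounded complex of arbitrary projective modules that has infinite length, but finite length over its ring of chain endomorphisms. Cyclic graded rings are defined in 2.3.

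**Theorem I.** *For a connected Artin $R$-algebra $A$ the following are equivalent:*

1. *$\operatorname{gl.hl}A<\infty$;*
2. *each $\mathcal W_m$ has only finitely many indecomposable objects;*
3. *$A$ has no generic complex;*
4. *$D^b(A)=\operatorname{thick}(G)$, where $\operatorname{End}^*(G)$ is either a hereditary algebra of Dynkin type in degree $0$, or a cyclic graded ring.*

*If $k$ is infinite, they hold if and only if $A$ is derived discrete.*

**Theorem II.** *Every Artin algebra is either derived discrete or strongly derived unbounded, but not both. Suppose that $k$ is infinite and that $A$ fails the conditions of Theorem I. Then there are $m$ and $C$ such that every interval $[n,Cn]$, $n\ge1$, contains an $r$ for which $\mathcal W_m$ has infinitely many indecomposables of range $r$, up to shift and isomorphism.*

This answers the question of Li and Zhang for all infinite fields. Passing from one infinite family to infinitely many is an adaptation of Smalø's argument [Sma80]. The main work is to show that an algebra with no infinite family satisfies (4). The form of (4) is modelled on Kalck and Yang's description of derived discrete algebras over algebraically closed fields [KY18]. Our basic tool is the dimension count of Tits, applied to cones. Lemma 5 adapts the gluing along socle elements that goes back to Jans [Jan57].

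In Section 2 we derive restrictions on a derived discrete algebra and decompose its derived category into pieces generated by single objects. In Section 3 we assemble these pieces and prove Theorems I and II.

## 2 Restrictions imposed by derived discreteness

### 2.1 Proper dg algebras

Our induction leaves the class of ordinary algebras. Until 3.2, $A$ is a *proper* dg $R$-algebra, meaning here that $A^i=0$ for $i>0$ and $\ell H^*(A)<\infty$. We may assume that $H^0A$ is basic. Let $\mathcal D\subset D(A)$ consist of the objects whose total cohomology has finite length. Thus $\operatorname{per}A\subset\mathcal D$.

We write $\operatorname{Hom}^n(X,Y)=\operatorname{Hom}(X,Y[n])$ and $\dim=\dim_k$. Perpendicular categories are taken in $\mathcal D$ with respect to $\operatorname{Hom}^*$, and *orthogonal* means that $\operatorname{Hom}^*$ vanishes in both directions. An object $E$ is *exceptional* if $\operatorname{End}^*(E)$ is a division ring in degree $0$. In an exceptional sequence there are no graded maps from later to earlier terms. We use mutations and the associated approximation triangles as in [Bon89].

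We recall some standard facts; see [Kel94] for the Morita theory. The category $\mathcal D$ is Hom-finite and Krull-Schmidt, and it has a t-structure with heart $\operatorname{mod}H^0A$. We call the indecomposable summands of $A$ *vertices*. A vertex $P$ has a simple top $\pi:P\to L_P$. One has $\operatorname{Hom}^*(P,L_P)=\operatorname{End}(L_P)\pi$, and $\operatorname{Hom}^*(Q,L_P)=0$ for the other vertices $Q$.

Every $X\in\mathcal D^{\le0}$ has partial projective resolutions $X_m\to X$ with cone in $\mathcal D^{\le-m-1}$, where
$$X_m\in P_0*P_1[1]*\cdots*P_m[m],\qquad P_i\in\operatorname{add}A.$$
The size of the $P_i$ is bounded in terms of $m$ and $\ell H^*X$. If $X\in\mathcal D^{>-m}$, then $X=\tau_{>-m}X_m$. Hence $A$ is derived discrete if and only if each class $P_0*\cdots*P_m[m]$ contains only finitely many isomorphism classes.

Put $R^\sharp=R$ if $k$ is infinite. If $k$ is finite, let $R^\sharp$ be the union of the finite unramified local extensions of $R$. It is artinian local and flat over $R$, with maximal ideal $\mathfrak mR^\sharp$ and residue field $\bar k$. **Until 3.2 we assume:**

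$$A^\sharp=A\otimes_RR^\sharp\ \text{ is derived discrete.}\tag{D}$$

Let $P$ be perfect with $\operatorname{Hom}^{>0}(P,P)=0$. Then $\Gamma_P=\tau_{\le0}\operatorname{REnd}(P)$ is proper, and $-\otimes^L_{\Gamma_P}P$ identifies $D(\Gamma_P)$ with the localizing subcategory generated by $P$. By the criterion above, (D) passes to $\Gamma_P$. By the duality $\operatorname{RHom}(-,A)$, it also passes to $A^{\rm op}$.

### 2.2 A Tits inequality

**Lemma 1.** *Let $X,Y\in\mathcal D$ with $\operatorname{Hom}(Y,X[1])=0$.*

1. *Radical maps $X\to Y$ with isomorphic cones are conjugate under $\operatorname{Aut}X\times\operatorname{Aut}Y$. A radical map that is indecomposable in the category of morphisms has an indecomposable cone.*
2. *Let $W\ne0$ be a subquotient of the bimodule $\operatorname{rad}(X,Y)$ with $\mathfrak mW=0$. Let $\Lambda_X,\Lambda_Y$ be the images of $\operatorname{End}X,\operatorname{End}Y$ in $\operatorname{End}_kW$. Then $\dim W<\dim\Lambda_X+\dim\Lambda_Y$.*

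*Proof.* (1) By the hypothesis, every map between cones extends to a morphism of triangles. Extend an isomorphism $\operatorname{cone}f\to\operatorname{cone}f'$ and its inverse, and let $\beta,\beta'$ be the components on $Y$. Then $1-\beta'\beta$ factors through $f$, so it is radical. Thus $\beta$ is invertible, and so is the component on $X$.

If $f$ is indecomposable, extend an idempotent $e$ of its cone to an endomorphism $(\alpha,\beta,e)$ of the triangle. As $\operatorname{End}(f)$ is local, $(\alpha,\beta)$ is invertible or nilpotent. In the first case $e=1$. In the second, $(0,0,e)$ is an endomorphism of the triangle, so $e=e^2=0$.

(2) The hypotheses and the dimensions are preserved by $-\otimes_RR^\sharp$. So we may assume that $k$ is infinite and $A$ is derived discrete. The cones of maps $X\to Y$ fall into finitely many isomorphism classes. By (1), $\Lambda_X^\times\times\Lambda_Y^\times$ has finitely many orbits on $W$. The $k$-points of an affine space are dense, so one orbit is dense. A one-dimensional torus acts trivially, which gives the strict inequality. ∎

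**Lemma 2.** *Let $X=\bigoplus X_i$ and $Y=\bigoplus Y_j$ be sums of indecomposables in $\mathcal D$, with $\operatorname{Hom}^*(Y,X)=0$. Let $W=\bigoplus W_{ij}$ be a subquotient of $\operatorname{Hom}(X,Y)$ on which all maps between different $X_i$, or between different $Y_j$, act as zero. Join $i$ to $j$ if $W_{ij}\neq0$, and value this edge by the dimensions of the top of $W_{ij}$ over the two residue division rings.*

*Then the resulting graph is a union of Dynkin diagrams. In particular, it has no cycle and no vertex with four neighbours.*

*Proof.* Replace each $W_{ij}$ by its top. Apply Lemma 1(2) to $\bigoplus X_i^{x_i}$ and $\bigoplus Y_j^{y_j}$. It says that the Tits form of the graph is positive on nonzero nonnegative vectors. This characterizes Dynkin diagrams [DR76]. ∎

Let $D$ be a finite-dimensional division $k$-algebra. Let $F$ be an $R$-linear functor, of either variance, from a full additive subcategory of $\mathcal D$ closed under summands to finite-dimensional $D$-spaces.

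**Definition 1.** The functor $F$ is *thin* if the following hold for all indecomposable $X,X'$:

- $\dim_DF(X)\le1$;
- for nonzero $x\in F(X)$ and $x'\in F(X')$, some morphism carries $x$ to $x'$, or $x'$ to $x$.

**Lemma 3.** *If $F$ is not thin, there are an object $X$ and a nonzero subquotient $V$ of the bimodule $F(X)$ such that*
$$2\dim\Lambda\le v^2\dim D,$$
*where $v=\dim_DV$ and $\Lambda$ is the image of $\operatorname{End}X$ in $\operatorname{End}_DV$.*

*Proof.* Suppose that no such pair exists. Put $d=\dim D$ and let $X$ be indecomposable. For a simple subquotient $V$ of $F(X)$, the ring $\Lambda$ is a division ring, so $\dim\Lambda$ divides $vd$. This forces $v=1$ and $\dim\Lambda=d$. A subquotient of length two would then have $v=2$ and $\dim\Lambda\le2d$, which is excluded. So a nonzero $F(X)$ is one-dimensional, and $\operatorname{End}X$ acts transitively on its nonzero elements.

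Take two such objects $X,X'$. If $F$ killed all maps between them, $F(X\oplus X')$ would have $v=2$ and $\dim\Lambda=2d$. Thus $F$ is thin. ∎

### 2.3 Hereditary generators

Let $G\in D(A)$, and suppose that $B=\operatorname{End}^*(G)$ is graded hereditary and graded noetherian. Put $\mathsf H=\operatorname{Hom}^*(G,-)$. Given a finitely generated graded $B$-module $U$, realize a projective resolution $U_1\hookrightarrow U_0$ by a map between sums of shifted summands of $G$. Let $X_U$ be its cone. The following is well known; compare [KYZ09].

**Lemma 4.** *We have $\mathsf HX_U=U$, and there is an exact sequence*
$$0\to\operatorname{Ext}^1_B(U,\mathsf HY)^{n-1}\to\operatorname{Hom}^n(X_U,Y)\to\operatorname{Hom}_B(U,\mathsf HY)^n\to0,$$
*natural in $X_U$ and $Y\in D(A)$. The functor $\mathsf H$ gives an additive bijection between the isomorphism classes in $\operatorname{thick}(G)$ and those of finitely generated graded $B$-modules. If $G$ is perfect, the same holds for arbitrary graded modules and the localizing subcategory generated by $G$.*

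*Proof.* Apply $\operatorname{Hom}^*(-,Y)$ to the triangle defining $X_U$. Maps $X_U\to X_{U'}$ lift to the defining triangles, which gives naturality. For $Y$ in the subcategory, the identity of $\mathsf HY$ lifts to a map $X_{\mathsf HY}\to Y$. Its cone is killed by $\mathsf H$, hence is zero. ∎

**Definition 2.** A graded ring is *cyclic* if it is the tensor ring of the following data:

- a cycle with at least one vertex, oriented arbitrarily;
- a finite-dimensional division $k$-algebra at each vertex;
- a bimodule on each arrow, concentrated in one degree and one-dimensional on both sides.

We require that the *total degree* $\delta$, the sum of the clockwise degrees minus the sum of the anticlockwise degrees, be nonzero. A generator $G$ of a thick subcategory is *standard* if $\operatorname{End}^*(G)$ is cyclic, or is a connected hereditary algebra of Dynkin type in degree $0$.

For example, $\mathbb F_p$ is a standard generator of $D^b(\mathbb Z/p^2)$, with graded endomorphism ring $\mathbb F_p[t]$.

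Cyclic rings are graded hereditary and graded noetherian. If $\operatorname{End}^*(G)$ is cyclic, the shifted indecomposable summands of $G$ and the arrows between them form $|\delta|$ lines $(G_y)_{y\in\mathbb Z}$. Shifting by $\delta$ translates each line. Graded modules are representations of these lines. On a finitely generated module almost all arrows act bijectively, so the indecomposable ones are interval modules with at least one finite end.

### 2.4 Polynomial objects

Call $T\in D(A)$ *polynomial* if $\operatorname{End}^*(T)$ is a cyclic ring with one vertex, and the cone $S$ of its arrow lies in $\mathcal D$. Thus $\operatorname{End}^*(T)$ is a skew polynomial ring $B=D[t]$ with $\deg t=\delta\ne0$. For $Y\in{}^\perp S$, let $M(Y)$ be the $t$-torsion submodule of $\operatorname{Hom}^*(T,Y)$.

**Proposition 1.** *Let $T$ be polynomial and $Y\in{}^\perp S$.*

1. *$M(Y)$ has finite length and has a complement on which $t$ acts bijectively.*
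2. *The functor $M(-)^0$ is thin on ${}^\perp S$. If $Y$ is indecomposable, then $\dim_DM(Y)\le1$.*
3. *If $Y$ is indecomposable and $M(Y)\ne0$, some map $X\to Y\oplus Y[n]$ with $X\in\operatorname{thick}(S)$ has an indecomposable cone.*

*The dual statements hold for $\operatorname{Hom}^*(-,T)$ on $S^\perp$.*

*Proof.* Lemmas 1 and 2 are self-dual, so it suffices to prove (1)–(3). Put $N=\operatorname{Hom}^*(T,Y)$ and $M=M(Y)$. Let $U(i,m)$ be the uniserial $B$-module with composition factors in degrees $i,i+\delta,\dots,i+(m-1)\delta$, the top being in degree $i$. Put $X(i,m)=X_{U(i,m)}\in\operatorname{thick}(S)$.

Suppose that the supports of two such modules are disjoint, or that one lies in the interior of the other. Then there is no nonzero map of degree zero between them in either direction. Consequently, maps between the corresponding objects act as zero on both outer terms in Lemma 4.

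(1) We may assume that $Y$ is indecomposable. The ring $\operatorname{End}^*(S)$ is bounded. If $\operatorname{Hom}^*(S,Y)$ were unbounded, four distant shifts of $S$ would contradict Lemma 2. Hence $t$ has kernel and cokernel of finite length on $N$, and $N$ is a direct sum of interval modules.

Suppose that one interval is infinite in just one direction, with its end in degree $c$. Take $U_r=U(c-r\delta,2r+1)$ for $r=1,\dots,4$. If the interval is torsion, all $\operatorname{Hom}_B(U_r,N)^0$ are nonzero. If it is free, all $\operatorname{Ext}^1_B(U_r,N)^0$ are nonzero. The supports are strictly nested, so either case contradicts Lemma 2. This proves (1).

(2) Choose $m_0$ with $Mt^{m_0}=0$. For $m\ge m_0$, Lemma 4 reads
$$0\to M^{i+n-1+m\delta}\to\operatorname{Hom}(X(i,m),Y[n])\to M^{i+n}\to0.$$
Fix finitely many integers $i$ and $s$. Take $m\gg0$, put $n=1-m\delta$, and let $X=X(i,m+s)$. Then
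$$\operatorname{Hom}(X,Y)=M^i,\qquad\operatorname{Hom}(X,Y[n])=M^{i+s\delta}.\tag{$*$}$$
The first group consists of the right-hand term only, and the second of the left-hand term only.

Maps between $Y$ and $Y[n]$ act as zero on these groups. Indeed, every map $X\to Y$ factors through $X(i,m_0)$, and $\operatorname{Hom}(X(i,m_0),Y[n])=0$. In the other direction, every map $X\to Y[n]$ is killed by $\operatorname{Hom}^*(T,-)$, and no nonzero map $X\to Y$ is.

Suppose that $M(-)^0$ is not thin. Take $Y,V,v,\Lambda$ from Lemma 3, and put $X=X(0,m)$. By $(*)$, the bimodule $\operatorname{Hom}(X^v,Y\oplus Y[n])$ has a subquotient $(V\oplus V)^v$ of dimension $2v^2\dim D$. The two endomorphism rings act through algebras of dimensions at most $v^2\dim D$ and $2\dim\Lambda\le v^2\dim D$. This contradicts Lemma 1(2).

It remains to exclude $M^i\ne0\ne M^j$ with $i\ne j$, for indecomposable $Y$.

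- If $\delta\nmid j-i$, take $X=X(i,m)$ and $X'=X(j,m)$. The supports are disjoint.
- Otherwise we may assume $j=i+r\delta$ with $r>0$. Take $X=X(i,m+r)$ and $X'=X(j,m-r)$. The supports are strictly nested.

In both cases $(*)$ shows that each of $X,X'$ maps nontrivially to each of $Y,Y[n]$, and that maps between different objects on either side act as zero. This is a cycle of length four, contrary to Lemma 2.

(3) Choose $i$ with $M^i\neq0$. Take $f=(f_1,f_2):X(i,m)\to Y\oplus Y[n]$ with both components nonzero. If $f$ decomposed, some split epimorphism onto $Y$ or $Y[n]$ would kill it. Maps between $Y$ and $Y[n]$ kill the components, so $f_1$ or $f_2$ would vanish. Thus $f$ is indecomposable, and Lemma 1(1) applies. ∎

### 2.5 Vertices

Call a vertex $P$ *thin* if $\operatorname{Hom}(-,L_P)$ is thin on $\operatorname{per}A\cap\mathcal D^{\le0}$.

**Lemma 5.** *If $A$ has a non-exceptional vertex, then $A$ or $A^{\rm op}$ has a thin vertex.*

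*Proof.* Let $-a$ be the lowest degree of $H^*(A)$. Choose a simple sub-bimodule $Z\subset H^{-a}(A)$, contained in $\operatorname{rad}H^0A$ if $a=0$. It is a $D'$-$D$-bimodule, where $D$ and $D'$ are the division rings belonging to a vertex of $A$ and a vertex of $A^{\rm op}$. Let $F,F'$ be the functors $\operatorname{Hom}(-,L)$ for the tops $L$ of these vertices.

Let $X\in\operatorname{per}A$ and $X'\in\operatorname{per}A^{\rm op}$ have cohomology in degrees $\le0$, and put $Y=\operatorname{RHom}(X',A)$. Then $\operatorname{Hom}^n(Y,X)=H^n(X\otimes^L_AX')=0$ for $n>0$. Moreover $Y\in\mathcal D^{\ge-a}$, so
$$\operatorname{Hom}(X[a],Y)=\operatorname{Hom}_{H^0A}\bigl(H^0X,\operatorname{Hom}_{H^0A^{\rm op}}(H^0X',H^{-a}A)\bigr).$$
The maps with values in $Z$ form a subfunctor $F'(X')\otimes_{D'}Z\otimes_DF(X)$. It consists of radical maps. Indeed, a common summand of $X[a]$ and $Y$ can occur only for $a=0$. It then lies in $\operatorname{add}A$, where these maps are given by $Z\subset\operatorname{rad}H^0A$.

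If neither $F$ nor $F'$ is thin, take $(X,V,v)$ and $(X',V',v')$ from Lemma 3. The objects $X^{v'}$ and $X'^{\,v}$ give a subquotient of dimension $(vv')^2\dim Z$. The two acting algebras have total dimension at most $(vv')^2(\dim D+\dim D')/2$. Since $\dim Z\ge\max(\dim D,\dim D')$, this contradicts Lemma 1(2). ∎

**Lemma 6.** *Let $P$ be a thin non-exceptional vertex with top $L$.*

1. *$\ell\operatorname{End}^*(P)=2\,\ell\operatorname{End}(L)$.*
2. *If $Q$ is another vertex and $\operatorname{Hom}^*(Q,P)\ne0$, there is a map $h:L\to Q[n]$ with $H^*(h)\ne0$.*

*Proof.* We first prove the following comparison.

*Claim.* Let $f:U\to P$ and $g:U'\to P$, with $U,U'\in\mathcal D^{\le0}$ and $\pi f=0=\pi g$. Possibly after exchanging $f$ and $g$, we have $uf=gh$ for some map $h$ and some automorphism $u$ of $P$ with $\pi u=\pi$.

Replacing $U,U'$ by long partial resolutions, we may assume that they are perfect. For each of the two cones, $\operatorname{Hom}(-,L)$ is one-dimensional, spanned by the extension of $\pi$. Thinness gives, say, a map $\operatorname{cone}f\to\operatorname{cone}g$ compatible with these extensions. Since $\operatorname{Hom}(P,U'[1])=0$, it lifts to $u:P\to P$. Then $\pi u=\pi$, so $u$ is invertible, and $uf$ factors through $g$. This proves the claim.

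Let $J\ne0$ be the graded radical of $\operatorname{End}^*(P)$. Consider the maps $g:L'[a]\to P$ with $L'$ simple and $H^*(g)\ne0$. They exist, by the socle of the lowest cohomology of $P$. They satisfy $a\ge0$, and $\pi g=0$ because $P\not\cong L$. As $J$ is nilpotent, we can choose $g$ so that it is not an element of $J$ composed with a shift of another such map.

Let $f\in J$ be nonzero and homogeneous. By the choice of $g$, the claim must give $uf=gh$. Here $h$ is a nonzero map from a shift of $P$ to $L'[a]$. Hence $L'=L$ and $h\in\operatorname{End}(L)\pi$. It follows that $fJ=0$, so $J^2=0$ and $uf=f$. Therefore $J=g\operatorname{End}(L)\pi$, which proves (1).

A nonzero map $f:Q[b]\to P$ cannot factor through $g$, even up to an automorphism of $P$, since $\operatorname{Hom}^*(Q,L)=0$. So $ug=fh$ for some $h$, and $H^*(h)\ne0$. This proves (2). ∎

**Lemma 7.** *Every non-exceptional vertex $Q$ fits into a triangle*
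$$T[a]\to Q\to T\xrightarrow{\,t\,}T[a+1],\qquad a\ge0,$$
*where $T$ is polynomial and corresponds to the simple $\Gamma_Q$-module.*

*Proof.* Apply Lemmas 5 and 6(1) to $\Gamma_Q$ or its opposite. They show that $H^*(\Gamma_Q)$ has exactly two composition factors, which gives the triangle. Put $D=\operatorname{End}(T)$. We have $\operatorname{End}^{<0}(T)=0$, and $\operatorname{Hom}^*(Q,T)=D$ lies in degree $0$. Applying $\operatorname{Hom}^*(-,T)$ shows that composition with $t$ maps $\operatorname{End}^*(T)$ bijectively onto its positive part. Thus $\operatorname{End}^*(T)=\bigoplus_{i\ge0}Dt^i$, and $tD=Dt$ by dimension. ∎

**Lemma 8.** *Distinct non-exceptional vertices $P,Q$ are orthogonal.*

*Proof.* Suppose they are not. Passing to $\Gamma_{P\oplus Q}$, and possibly to its opposite, we may assume by Lemma 5 that $P,Q$ are the only vertices and that $P$ is thin. Put $L=L_P\in Q^\perp$, and let $T$ be attached to $Q$ by Lemma 7. The dual of Proposition 1 and the triangle of Lemma 7 give:

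(†) For indecomposable $X\in Q^\perp$, the $\operatorname{End}^*(Q)$-module $\operatorname{Hom}^*(X,Q)$ is zero or free of rank one.

We have $\operatorname{Hom}^*(L,Q)\ne0$. If $\operatorname{Hom}^*(Q,P)\ne0$, this is Lemma 6(2). Otherwise $P\in\operatorname{thick}(L)$, and it follows from $\operatorname{Hom}^*(P,Q)\ne0$. Let $u$ be a homogeneous generator of $\operatorname{Hom}^*(L,Q)$. It lies in the highest degree of this module.

Suppose that $0\ne\xi:L\to L[n]$ with $n>0$. The cone of $\xi$ is indecomposable and lies in $Q^\perp$. By degree $u\xi=0$, so $\xi$ acts as zero on $\operatorname{Hom}^*(L,Q)$. The cone therefore contradicts (†). Hence $L$ is exceptional.

It follows that $P\notin\operatorname{thick}(L)$, so $\operatorname{Hom}^*(Q,P)\ne0$. By Lemma 6(2), $H^*(u)\neq0$. Thus $u$ has degree $\le0$, and
$$\operatorname{Hom}^{>0}(L,Q)=0.$$

Form the triangle $K\to P\to L\to K[1]$. Then $K\in\mathcal D^{\le0}$ and $\operatorname{Hom}^*(K,L)=0$. Let $C$ be the cone of the counit $\operatorname{RHom}(Q,K)\otimes^L_{\Gamma_Q}Q\to K$. It is bounded above, and $\operatorname{Hom}^*(Q,C)=0=\operatorname{Hom}^*(C,L)$. A highest nonzero cohomology module of $C$ would map onto $L$. So $C=0$ and $K\in\operatorname{thick}(T)$. By Lemma 4, $K$ is a direct sum of shifts of $T$ and an object of $\operatorname{thick}(Q)$.

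If no shift of $T$ occurs, then $K$ is an iterated extension of objects $Q[n]$ with $n\ge0$. Thus $\operatorname{Hom}(L,K[1])=0$ and $P\cong L$, a contradiction.

If a shift of $T$ occurs, then $T\in\mathcal D$, so $\operatorname{Hom}^*(L,T)$ is bounded below. Since $\deg t>0$, it has finite length by the dual of Proposition 1(1). So does $\operatorname{Hom}^*(P,T)$, and hence so does $\operatorname{Hom}^*(K,T)$. But the latter contains a shift of $\operatorname{End}^*(T)=D[t]$, again a contradiction. ∎

Call $(T_1,\dots,T_c,E_1,\dots,E_r)$ *admissible* if:

- the $T_i\in\mathcal D$ are mutually orthogonal polynomial objects with $\deg t>0$;
- the $E_j$ are perfect and exceptional;
- there are no graded maps from later to earlier terms.

**Proposition 2.** *The category $\mathcal D$ is generated by an admissible sequence.*

*Proof.* We use induction on the number of vertices. If none is exceptional, they are mutually orthogonal by Lemma 8. The simple modules then form the required sequence, by Lemma 7.

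If $P$ is an exceptional vertex, then $P^\perp$ and $P$ generate $\mathcal D$. Let $A'$ be the cone of the minimal approximation of $A$ by a sum of shifts of $P$. It is perfect and lies in $P^\perp\cap\mathcal D^{\le0}$. Also $\operatorname{Hom}^*(A',X)=H^*X$ whenever $\operatorname{Hom}^*(P,X)=0$. Hence $\operatorname{Hom}^{>0}(A',A')=0$, and $P^\perp$ is the category $\mathcal D$ of the dg algebra $\Gamma_{A'}$. This algebra satisfies (D) and has fewer vertices. Append $P$ to an admissible sequence generating $P^\perp$. ∎

## 3 The Brauer-Thrall type theorems

### 3.1 Standard generators

We continue to assume (D). A *core* is one of the following:

- (a) a polynomial object $F\in\mathcal D$ with $\deg t>0$;
- (b) an exceptional pair $(E,F)$ of perfect objects such that $\operatorname{Hom}^*(E,F)$ is nonzero in at least two degrees.

We use Happel's description [Hap88] of $D^b(H)$ for a connected hereditary algebra $H$ of Dynkin type. Its Auslander-Reiten quiver is $\mathbb Z\Delta$ for a valued tree $\Delta$. The objects on any section form a tilting object with hereditary endomorphism algebra. They become the indecomposable projective modules over that algebra, and all indecomposable modules lie on or to the right of the section.

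**Lemma 9.** *Let $\mathcal U$ be generated by an exceptional sequence of perfect objects. Suppose that no exceptional sequence generating $\mathcal U$ has two terms forming a core. Then $\mathcal U$ has a tilting object whose endomorphism algebra is hereditary and representation-finite.*

*Proof.* Let $E$ be the last term, and let the other terms generate $\mathcal U'$. By induction the assertion holds for $\mathcal U'$. Every indecomposable $X\in\mathcal U'$ lies on a section, hence in an exceptional sequence generating $\mathcal U'$. So $\operatorname{Hom}^*(X,E)$ is concentrated in one degree. Let $N\in\mathcal U'$ represent $\operatorname{Hom}^*(-,E)$ on $\mathcal U'$.

Fix a component $\mathbb Z\Delta$ of $\mathcal U'$ and a height function $h$ on it that increases by one along arrows. Let $N_i$ be the indecomposable summands of $N$ in this component, and let $N_i$ lie over the vertex $v_i$ of $\Delta$. The section with $N_i$ as its only sink has heights
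$$s_i(v)=h(N_i)-\operatorname{dist}(v,v_i).$$
Every $X$ on it has $\operatorname{Hom}(X,N_i)\ne0$. Hence $\operatorname{Hom}^n(X,N_j)=0$ for all $j$ and all $n\ne0$. Thus $N_j$ is a module over the algebra of this section, and $h(N_j)\ge s_i(v_j)$. It follows that $\max_is_i$ defines a section through all the $N_i$.

So $\mathcal U'$ has a tilting object $G'$ with hereditary endomorphism algebra and $N\in\operatorname{add}G'$. Then $G'\oplus E$ is a tilting object of $\mathcal U$. Its endomorphism algebra $H$ is a one-point extension by a projective module, hence is hereditary.

The algebra $H$ satisfies (D). A representation-infinite hereditary algebra over an infinite field has infinitely many indecomposable modules of some fixed dimension [DR75]. So the hereditary algebra $H^\sharp$ is representation-finite. Its Euler form is positive definite, and therefore so is that of $H$. ∎

**Lemma 10.** *Let a core generate $\mathcal K$. Put $D=\operatorname{End}(F)$ and $\Psi=\operatorname{Hom}^*(F,-)$. Then $\dim_D\Psi(Y)\le1$ for every indecomposable $Y\in{}^\perp\mathcal K$.*

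*In case* (a), *$\Psi^0$ is thin on ${}^\perp\mathcal K$.*

*In case* (b), *$\operatorname{Hom}^*(E,F)=D\alpha\oplus D\beta$, where the summands have different degrees and are one-dimensional on both sides. For each such $Y$, one of $\alpha,\beta$ induces a bijection $\Psi(Y)\to\operatorname{Hom}^*(E,Y)$ and the other induces zero. Say that $Y$ has type $\alpha$ if $\alpha$ induces zero, and likewise for $\beta$. Then $\Psi^0$ is thin on the objects of either fixed type.*

*Proof.* In case (a), $\Psi(Y)$ is bounded below. So it equals $M(Y)$, and Proposition 1 applies.

In case (b), apply Lemma 2 to finite sets of shifts of $E$ and $F$. If three degrees occurred, every vertex of the infinite graph would have at least three neighbours. So exactly two occur, and the graph is a union of periodic lines. A nontrivial valuation would be repeated along a line, which is impossible. This gives $\alpha$ and $\beta$.

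The ring $B=\operatorname{End}^*(E\oplus F)$ is therefore cyclic. The graded $B$-modules on which $\beta$ acts bijectively form an extension-closed subcategory. It is equivalent to the category of graded $D[t]$-modules, where $t=\alpha\beta^{-1}$. Let $U$ correspond to $D[t]$, and put $T_\alpha=X_U$. By Lemma 4, $T_\alpha$ is polynomial, and the cone of $t$ is a shift of $S_\alpha=\operatorname{cone}\alpha$. Define $T_\beta$ and $S_\beta$ symmetrically. The objects $S_\alpha$ and $S_\beta$ are orthogonal.

Suppose that $\operatorname{Hom}^*(S_\alpha,Y)$ and $\operatorname{Hom}^*(S_\beta,Y)$ are both nonzero. Proposition 1(3), applied to $T_\beta$, gives an indecomposable $Y'\in{}^\perp S_\alpha$ with
$$\operatorname{Hom}^*(S_\alpha,Y')\cong\operatorname{Hom}^*(S_\alpha,Y\oplus Y[n]).$$
This contradicts Proposition 1(1),(2) for $T_\alpha$.

Hence one arrow, say $\beta$, induces a bijection. By Lemma 4, $\operatorname{Hom}^*(T_\alpha,Y)\cong\Psi(Y)$, naturally in such $Y$. This module has finite length because $F$ is perfect, so it equals $M(Y)$. The remaining assertions follow from Proposition 1(2). ∎

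**Theorem 1.** *If a proper dg algebra satisfies* (D), *then $\mathcal D$ is an orthogonal direct sum of subcategories with standard generators.*

*Proof.* By Proposition 2, it suffices to prove the assertion for every category $\mathcal U$ generated by an admissible sequence. We use induction on its length.

If $c\ge1$, the sequence begins with a core. If $c=0$, either Lemma 9 finishes the proof, or some generating exceptional sequence contains a core. In the latter case we move its two terms to the front by mutating the others. So let an initial core generate $\mathcal K$, and let the remaining terms generate $\mathcal C\subset{}^\perp\mathcal K$.

By induction $\mathcal C$ is an orthogonal sum of categories with standard generators. By Lemma 10, the summands on which $\Psi$ vanishes are orthogonal to $\mathcal K$, so they split off. Let $\mathcal C_0$ be a summand on which $\Psi\neq0$.

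*Step 1: $\mathcal C_0$ is not cyclic.* Otherwise, fix one of its lines $(G_y)$. The sets $\Sigma_n=\{y:\Psi^n(G_y)\ne0\}$ are finite, and replacing $n$ by $n+\delta$ translates them. So we can choose $n,n'$ with $\Sigma_n,\Sigma_{n'}$ nonempty and
$$x=\max\Sigma_n<x'=\min\Sigma_{n'}.$$
Consider the segment $[x,x']$. Its maximal paths define a map $f$ from the sum of its sources to the sum of its sinks. This map realizes the minimal projective resolution of an interval module, so its cone is indecomposable.

Among the summands involved in $f$, only $G_x$ has $\Psi^n\ne0$, and only $G_{x'}$ has $\Psi^{n'}\ne0$. Each therefore contributes to the kernel or cokernel of $\Psi(f)$. Thus $\dim_D\Psi(\operatorname{cone}f)\ge2$, contrary to Lemma 10.

*Step 2: $\mathcal C_0$ is linear.* Since $\mathcal C_0$ is of Dynkin type, $\Psi$ is represented on it by a map $F\to N$ with $N\in\mathcal C_0$. Let $y_1:F\to Y_1$ be its component to an indecomposable summand. Let $Y_1,\dots,Y_a$ be the section with $Y_1$ as its only source. Composing $y_1$ with the paths of the section gives nonzero maps $y_i:F\to Y_i$. In case (b), all $Y_i$ consequently have the same type.

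By thinness, any two $Y_i$ are connected by a nonzero map. After renumbering, the section is therefore $Y_1\to\cdots\to Y_a$. We have $\operatorname{Hom}^*(Y_i,Y_j)=0$ for $i>j$. For $i\le j$, composition with $y_i$ gives a bijection
$$\operatorname{Hom}^*(Y_i,Y_j)\to\Psi(Y_j).$$
It is injective because nonzero maps between indecomposable projectives of a hereditary algebra are injective. It is surjective by thinness.

Thinness also shows that there is at most one such summand $\mathcal C_0$ in case (a), and at most one of each type in case (b).

*Step 3: the generator.* Form triangles $Z_i\xrightarrow{p_i}F\xrightarrow{y_i}Y_i\to Z_i[1]$, and put $Z_{a+1}=F$. Since $\operatorname{Hom}^*(Y_i,F)=0$, the module $\operatorname{Hom}^*(Z_i,F)$ is freely generated over $\operatorname{End}^*(F)$ by $p_i$. By Step 2, $\operatorname{Hom}^*(Z_i,Y_j)$ vanishes for $i\le j$, and is isomorphic to $\Psi(Y_j)$ for $i>j$. Hence composition with $p_j$ gives identifications
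$$\operatorname{Hom}^*(Z_i,Z_j)=\begin{cases}\operatorname{End}^*(F),&i\le j,\\ \operatorname{End}^{>0}(F),&i>j,\end{cases}$$
which are compatible with composition.

In case (a), $\operatorname{End}^*(\bigoplus_{i\le a+1}Z_i)$ is thus the tensor ring of an oriented cycle of total degree $\deg t$.

In case (b), let the $Z_i$ come from the summand of type $\alpha$ and the $Z'_j$ from the summand of type $\beta$. Either family may be empty. The same triangles show the following, for $i\le a$:

- $Z_i$ is orthogonal to the $Z'_j$;
- $\operatorname{Hom}^*(Z_i,E)=0$;
- $p_i$ identifies $\operatorname{Hom}^*(E,Z_i)$ with $D\alpha$.

The symmetric statements hold for the $Z'_j$. So the graded endomorphism ring of the sum of $E$, $F$, the $Z_i$ and the $Z'_j$ is the tensor ring of two parallel paths
$$E\to Z_1\to\cdots\to Z_a\to F,\qquad E\to Z'_1\to\cdots\to Z'_b\to F,$$
with composites $\alpha$ and $\beta$. Its total degree is $\deg\alpha-\deg\beta\ne0$.

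In both cases these objects generate the same thick subcategory as $\mathcal K$ together with the summands on which $\Psi\ne0$. ∎

### 3.2 The first theorem

We no longer assume (D).

**Proposition 3.** *Let $A$ be a proper dg algebra such that $\mathcal D$ has a standard generator $G$. Then $\operatorname{hl}$ is bounded on indecomposable objects. Moreover, only finitely many indecomposables have their cohomology in a given finite interval.*

*Proof.* In the Dynkin case, Lemma 4 gives finitely many indecomposables up to shift. So let $\operatorname{End}^*(G)$ be cyclic, and let $X$ be indecomposable.

Since $\mathsf HX$ is an interval module, $\ell\operatorname{Hom}^i(G,X)$ is bounded independently of $i$ and $X$. As $A\in\operatorname{thick}(G)$, so is $\ell H^i(X)=\ell\operatorname{Hom}^i(A,X)$; compare [GK02, Lemma 4.1].

Let $\bar G$ be the sum of the cones of the arrows of the cycle. Almost all arrows act bijectively on $\mathsf HL$ for each simple module $L$, so $\operatorname{Hom}^*(\bar G,L)$ is bounded. If the cohomology of $X$ lies in a fixed interval, then $\operatorname{Hom}^*(\bar G,X)$ lies in a fixed finite set of degrees. Thus the finite ends of the interval $\mathsf HX$ lie in a fixed finite set. This leaves finitely many possibilities for $X$. ∎

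From now on $A$ is an Artin algebra. We represent each object $X$ of $\mathcal W_m$ by a minimal complex, and write $|X|$ for its total length. The terms of $X$ are measured by the groups $\operatorname{Hom}(X,L[i])$ with $L$ simple and $0\le i\le m$. Hence
$$\operatorname{hl}(X)\le|X|\le C_0\operatorname{hl}(X)\tag{$**$}$$
for a constant $C_0$ depending only on $A$ and $m$.

**Lemma 11.** *Suppose that $\mathcal W_m$ has infinitely many indecomposables of length at most $n_0$. Then there is $C_1$ such that, for every $n\ge n_0$, it has infinitely many indecomposables $X$ with $n<|X|\le C_1n$.*

*Proof.* We follow Smalø's argument [Sma80]. An indecomposable $X\in\mathcal W_m$ is perfect, so it has an Auslander-Reiten triangle $\nu X[-1]\to Y\to X$ in $D^b(A)$ [Hap88]. Let $Y'$ be the brutal truncation in degrees $\ge-m$ of the minimal projective resolution of $\tau_{\le0}Y$. Every map from $\mathcal W_m$ to $Y$ factors through $Y'$. Thus $Y'\to X$ is right almost split in $\mathcal W_m$, and $|Y'|\le C_1|X|$ for a constant $C_1$. The duality $\operatorname{Hom}_A(-,A)$ gives left almost split maps too.

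It follows that the quiver of irreducible maps of $\mathcal W_m$ is locally finite, and that an arrow $X'\to X$ implies $|X'|\le C_1|X|$.

Fix $n\ge n_0$. Almost all members $X$ of the given family have distance greater than $2^n$ from the finitely many indecomposable stalk complexes. For such an $X$, take a nonzero map to $X$ from an indecomposable stalk complex. Factoring it repeatedly through minimal right almost split maps gives a path of length $2^n$ ending in $X$, with nonzero composite.

The Harada-Sai lemma says that a composite of $2^n-1$ non-isomorphisms between indecomposables of length at most $n$ is zero. Applied to complexes, it shows that the path contains an object of length greater than $n$. The one nearest to $X$ has length at most $C_1n$. By local finiteness, infinitely many objects arise in this way. ∎

**Proof of Theorem I.** Proposition 3 gives (4)⇒(1) and (4)⇒(2).

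(2)⇒(3). Up to isomorphism there are finitely many indecomposable complexes of finitely generated projectives in degrees $-m,\dots,0$, including the contractible ones. Let $X$ be their sum. Any complex $Y$ of projectives in these degrees is a direct limit of objects of $\operatorname{add}X$. Hence $Y\cong\operatorname{Hom}(X,Y)\otimes_{\operatorname{End}X}X$, with chain maps throughout, and $\operatorname{Hom}(X,Y)$ is flat. Flat modules over the Artin algebra $\operatorname{End}X$ are projective. So $Y$ is a direct sum of summands of $X$, and is not generic.

Since $A$ is connected, Theorem 1 gives (D)⇒(4). It remains to show that (1), (2) and (3) all fail when (D) fails. In that case, by 2.1, some $\mathcal W_m(A^\sharp)$ has infinitely many indecomposables of bounded length.

We claim that $\mathcal W_m(A)$ then has infinitely many indecomposables of bounded endolength, that is, of bounded length over their endomorphism rings. This is clear if $k$ is infinite.

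If $k$ is finite, each indecomposable $Z$ of the family has the form $Z'\otimes_{R'}R^\sharp$ for a finite unramified extension $R'$ of $R$. The restriction $Z'|_A$ is a minimal complex of projectives, of endolength at most $\ell_{R^\sharp}(Z)$. As $R'$ is separable over $R$, the complex $Z$ is a summand of $(Z'|_A)^\sharp$. So it is a summand of $X^\sharp$ for an indecomposable summand $X$ of $Z'|_A$. Each $X^\sharp$ has only finitely many indecomposable summands, which proves the claim.

Thus (2) fails. The lengths of indecomposables in $\mathcal W_m$ are unbounded. For infinite $k$ this is Lemma 11, and for finite $k$ there are only finitely many complexes of each length. By $(**)$, (1) fails.

For (3), regard complexes in degrees $-m,\dots,0$ as modules over an Artin algebra. The minimal complexes of projectives whose endolength is at most a given number form a definable class. Its indecomposable members form a closed subset of the Ziegler spectrum. This spectrum is quasi-compact, and its points of finite length are isolated; see [CB92, Pre09]. Our infinite family therefore has an accumulation point of infinite length in that class. This is a generic complex.

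Hence (1)–(4) are all equivalent to (D). For infinite $k$, condition (D) says that $A$ is derived discrete. ∎

### 3.3 The second theorem

**Proof of Theorem II.** An Artin algebra is a finite product of connected ones, each with local centre, so we may assume that $A$ is connected. A derived discrete algebra has only finitely many indecomposables of each range up to shift, so it is not strongly derived unbounded. If $k$ is finite, the criterion of 2.1 shows that $A$ is derived discrete.

Let $k$ be infinite, and suppose that the conditions of Theorem I fail. Then $A$ is not derived discrete. By 2.1, some $\mathcal W_m$ has infinitely many indecomposables of bounded length. Lemma 11 gives, for each large $n$, infinitely many with $n<|X|\le C_1n$. By $(**)$ their ranges satisfy
$$n/C_0<\operatorname{hr}(X)\le(m+1)C_1n,$$
so infinitely many of them have the same range. Each shift orbit meets $\mathcal W_m$ in at most $m+1$ isomorphism classes. Rescaling $n$ and enlarging the constant gives the assertion. ∎

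**Corollary.** *Let $A$ be a representation-infinite Artin $R$-algebra, with $k$ infinite. Then, for some $m$, the category $\mathcal W_m$ has infinitely many indecomposables in each of infinitely many lengths.*

*Proof.* We may assume that $A$ is connected. By Proposition 3, condition (4) would make $A$ representation-finite. So Theorem II applies. ∎

**Remark.** Theorem 1 and Proposition 3 hold for all proper dg algebras. Over an infinite residue field, such an algebra with indecomposable $\mathcal D$ is therefore derived discrete if and only if $\mathcal D$ has a standard generator. This complements [FX26], where the differential is zero and the field is algebraically closed, but properness is not required.

The families in the Corollary consist of complexes, so it does not settle the second Brauer-Thrall conjecture for modules. Also, our argument controls the gaps between the ranges in Theorem II only up to a constant factor. This leaves the following problem.

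**Question.** Can the ranges in Theorem II always be chosen to be all the positive multiples of one integer?
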